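\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\title{The modular isomorphism problem for $2$-groups acting with large rank on an abelian normal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finite $2$-group $G$ is determined by its group algebra over any field of characteristic $2$ if it has an abelian normal subgroup $N$ such that the commutator group $(N,g)$ has rank at least four for every $g\in G\setminus N$.
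\end{abstract}

The modular isomorphism problem asks whether a finite $p$-group $G$ is determined by its group algebra over a field of characteristic $p$. It appears in Brauer's survey \cite{Brauer}, and the first positive answer was given by Deskins \cite{Deskins} for abelian groups. Over the $p$-adic integers the answer is always positive, by a theorem of Roggenkamp and Scott \cite{RS}. Over fields it is not: Garc\'{\i}a-Lucas, Margolis and del R\'{\i}o \cite{GMR} found non-isomorphic $2$-groups with isomorphic group algebras in characteristic $2$. For $p=2$ the problem has thus become that of deciding which groups are determined. The history of the subject is described in \cite{Margolis}.

We recall the main classes of non-abelian $2$-groups for which the answer over the prime field is known to be positive. These are the groups with trivial third dimension subgroup \cite{PS}, the groups of class two with elementary abelian derived subgroup \cite{San89}, the groups of maximal class \cite{Carlson,Bag92}, the metacyclic groups \cite{San96}, the (elementary abelian)-by-cyclic groups \cite{Bag99} and the two-generated groups of class two \cite{BdR}. Margolis and Sakurai \cite{MS} extended several positive results to arbitrary fields, and Kao and Sun \cite{KS} recently completed the case of groups of class two with cyclic centre. For odd $p$, Tuzzolo \cite{Tuzzolo} has dealt with the groups whose dimension subgroup $D_{p+1}(G)$ is trivial. All the $2$-groups in this list are metabelian.

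In this paper we solve the problem for a class of $2$-groups in which neither the derived length nor the exponent is bounded. The condition defining the class concerns only the action of $G$ on one abelian normal subgroup $N$. It places no restriction on the quotient $G/N$ or on the extension class.

We need some terminology. The \emph{rank} of a finite abelian group is its minimal number of generators. For group elements we write $(x,y)=xyx\inv y\inv$. If $N$ is an abelian normal subgroup of $G$ and $g\in G$, then $x\mapsto (x,g)$ is an endomorphism of $N$, and we denote its image by $(N,g)$. We say that $N$ is a \emph{wide} subgroup of $G$ if $N$ is abelian and normal and $(N,g)$ has rank at least $4$ for every $g\in G\setminus N$. A \emph{group basis} of an algebra is a subgroup of its unit group which is also a basis. Throughout, $k$ denotes an algebraic closure of $\F_2$.

\begin{maintheorem}\label{Main}
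Let $G$ be a finite $2$-group with a wide subgroup $N$, and let $\m$ be the ideal of $kG$ generated by the elements $e-1$ with $e\in N$ and $e^2=1$. The following conditions on a finite group $H$ are equivalent.
\begin{itemize}
\item[(A)] $FG$ and $FH$ are isomorphic $F$-algebras for some field $F$ of characteristic $2$.
\item[(B)] $H$ is isomorphic to a group basis of $kG$ each of whose elements is congruent, modulo $\m^2$, to an element supported on a single coset of $N$.
\item[(C)] $H$ is isomorphic to $G$.
\end{itemize}
\end{maintheorem}

Equivalently, if a finite $2$-group is not determined by its modular group algebras, then for each of its abelian normal subgroups $N$ there is an element $g\notin N$ such that $(N,g)$ is generated by three elements. The hypothesis is usually easy to check, as the following examples show.

\begin{maincorollary}\label{Examples}
Each of the following groups is determined, among all finite groups, by its group algebra over any field of characteristic $2$.
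\begin{enumerate}
\item The $2$-subgroups of $\GL_d(\Z/4^n\Z)$, with $d\ge 3$ and $n\geq 1$, which contain all matrices congruent to the identity modulo $2^n$. These include the Sylow $2$-subgroups.
\item The group of upper unitriangular $d\times d$ matrices over $\Z/2^n\Z$, for $d\ge 8$ and $n\ge 1$.
\item The regular wreath products $B\wr P$, where $B$ is a non-trivial finite abelian $2$-group and $P$ is any finite $2$-group of order at least $8$.
\item The quotients $\Gamma/2^nL$, with $n\ge 2$, where $\Gamma$ is a crystallographic group with translation lattice $L$ whose point group is a $2$-group in which every involution has a $(-1)$-eigenspace of dimension at least $4$.
\end{enumerate}
\end{maincorollary}

Some lower bound on the rank is necessary. The groups of \cite{GMR} have cyclic derived subgroup, so in those groups $(N,g)$ has rank exactly $1$ whenever $N$ is a maximal abelian normal subgroup and $g\notin N$. We do not know whether $4$ can be replaced by $3$ or $2$. Theorem~\ref{Main} falls short of a classification of the $2$-groups determined by their group algebras. In particular, it does not settle the case of arbitrary groups of class two.

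The paper is organized as follows. Section~1 contains the notation and an elementary lemma. In Section~2 we describe the derivations of $kG$ modulo $\m^2$. The rank condition is needed for this description. In Section~3 we prove that (A) implies (B), by conjugating a group basis step by step along a central series of $G/N$. This is in the spirit of the conjugacy theorem of \cite{RS}, and each step ends with a form of Jacobson's criterion for logarithmic derivatives \cite{Jacobson}. In Section~4 we construct an equivariant homomorphism on the units of a commutative group algebra. It is a variant of the logarithmic derivative of Coates and Wiles \cite{CW}. In Section~5 we combine it with Lov\'asz's method of counting homomorphisms \cite{Lovasz} to prove that (B) implies (C). Since (C) obviously implies (A), this proves the theorem. The corollary is deduced in Section~6.

\section{Preliminaries}

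Let $X$ be a finite $2$-group. We denote by $\eps$ the augmentation of $kX$ and by $I(X)$ its kernel. The ideal $I(X)$ is nilpotent, so $u\in kX$ is a unit if and only if $\eps(u)\neq 0$. The elements of a group basis of $kX$ have $2$-power order, and hence augmentation $1$.

In Sections 1, 2, 3 and 5, $G$, $N$ and $\m$ are as in Theorem~\ref{Main}. We put $E=\{e\in N\mid e^2=1\}$, so that
$$\m^s=I(E)^skG=\bigoplus_{Eg\in G/E} I(E)^sg\qquad(s\ge 1).$$
A bar denotes the image in $\ol{kG}=kG/\m^2$.

Let $K$ be a normal subgroup of $G$ containing $N$. The decomposition $kG=\bigoplus kKg$ is a grading by $G/K$, and each $\m^s$ is a graded ideal. The elements of $kKg$, and their images modulo $\m^s$, are called \emph{$K$-homogeneous of degree $Kg$}. The \emph{$kK$-component} of an element is its homogeneous component of trivial degree.

If $\mathfrak a$ is an ideal of $kG$, a \emph{derivation} $kG\to kG/\mathfrak a$ is a $k$-linear derivation for the natural bimodule structure. We write $(\ad b)(u)=[b,u]=bu-ub$. In characteristic $2$ signs are irrelevant, and $(\ad b)^2=\ad (b^2)$.

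\begin{lemma}\label{Koszul}
Let $e_1,\dots,e_4$ be independent elements of $E$. Put $z_i=e_i-1$ and $I=I(E)$.
\begin{enumerate}
\item Let $u\in kE$ and $s\le 4$. If $z_iu\in I^{s+1}$ for $i=1,\dots,4$, then $u\in I^s$.
\item Let $u_1,\dots,u_4\in kE$. If $z_iu_j\equiv z_ju_i \bmod I^4$ for all $i$ and $j$, then there is $v\in kE$ such that $u_i\equiv z_iv\bmod I^3$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Complete $e_1,\dots,e_4$ to a basis $e_1,\dots,e_r$ of $E$ and put $z_i=e_i-1$ for all $i$. Then $z_i^2=0$, and the square-free monomials in the $z_i$ of degree at least $s$ form a basis of $I^s$.

1. Suppose that a monomial $\mu$ of degree less than $s$ occurs in $u$. It is not divisible by $z_i$ for some $i\le 4$. Then $z_i\mu$ occurs in $z_iu$, a contradiction.

2. Let $\mu$ be a monomial of degree at most $2$ occurring in $u_j$. Choose $i\le 4$ such that $i\ne j$ and $z_i$ does not divide $\mu$. Then $z_i\mu$ occurs in $z_iu_j$, and hence in $z_ju_i$. So $z_j$ divides $\mu$.

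Now let $\nu$ be a monomial of degree at most $1$. If $i,j\le4$ are distinct and neither $z_i$ nor $z_j$ divides $\nu$, then comparing the coefficients of $z_iz_j\nu$ shows that the coefficient of $z_j\nu$ in $u_j$ equals that of $z_i\nu$ in $u_i$. Call this common value $a_\nu$. Then $v=\sum_\nu a_\nu\nu$ has the required property.
\end{proof}

\section{Derivations}

\begin{proposition}\label{Derivations}
The reduction modulo $\m^2$ of any derivation $kG\to kG/\m^4$ has the form $\ad b+\delta$, where $b\in kG$ and $\delta:kG\to\ol{kG}$ is a derivation with $\delta(g)\in\ol{kNg}$ for every $g\in G$.
\end{proposition}

\begin{proof}
Let $G$ act on $kG/\m^s$ by conjugation. A derivation $\partial:kG\to kG/\m^s$ corresponds to the $1$-cocycle $g\mapsto \partial(g)g\inv$, and inner derivations correspond to coboundaries. Put $I=I(E)$ and $M_s(g)=(kE/I^s)g$. Then $kG/\m^s$ is the direct sum of the spaces $M_s(g)$, with $Eg\in G/E$. These spaces are permuted by $G$, and the stabilizer of $M_s(g)$ is
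$$C_g=\{x\in G\mid (x,g)\in E\}.$$
The summands with $g\in N$ add up to the image of $kN$. The isomorphism of Shapiro's Lemma \cite[III.6.2]{Brown} is natural in the coefficient module. It is therefore enough to prove that
$$H^1(C_g,M_4(g))\longrightarrow H^1(C_g,M_2(g))$$
is the zero map for every $g\notin N$.

Fix such a $g$ and let $T=N\cap C_g$, an abelian normal subgroup of $C_g$. An element $t\in T$ acts on $M_s(g)$ as left multiplication by $(t,g)$. The elements $(t,g)$ with $t\in T$ form the group $(N,g)\cap E$, which has the same rank as $(N,g)$. As $N$ is wide, there are $t_1,\dots,t_4\in T$ such that the elements $e_i=(t_i,g)$ are independent. Put $z_i=e_i-1$.

Let $c:C_g\to M_4(g)$ be a cocycle. Since $T$ is abelian,
\begin{equation}\label{Symmetric}
\big((t,g)-1\big)c(t')=\big((t',g)-1\big)c(t)\qquad (t,t'\in T).
\end{equation}
By statement 2 of Lemma~\ref{Koszul}, after subtracting a coboundary we may assume that every $c(t_i)$ lies in $I^3M_4(g)$. Then (\ref{Symmetric}) gives $z_ic(t)=0$ for all $i$ and all $t\in T$. Hence $c(t)\in I^3M_4(g)$, by statement 1 of Lemma~\ref{Koszul}.

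Thus the reduction of $c$ to $M_3(g)$ vanishes on the normal subgroup $T$, and consequently its values are fixed by $T$. This means that $z_ic(x)\in I^3M_4(g)$ for all $i$ and all $x\in C_g$. A second application of statement 1 of Lemma~\ref{Koszul} gives $c(x)\in I^2M_4(g)$, as desired.
\end{proof}

\section{(A) implies (B)}

The following proposition is the inductive step.

\begin{proposition}\label{Step}
Let $L$ and $K$ be normal subgroups of $G$ with $N\le L\le K$ and $[K:L]=2$. Let $H$ be a group basis of $kG$ whose elements are $K$-homogeneous modulo $\m^2$. Then there is a unit $w$ of $kK$ such that the elements of $wHw\inv$ are $L$-homogeneous modulo $\m^2$.
\end{proposition}

\begin{proof}
Choose a transversal of $K$ in $G$ containing $1$. Define $\theta:G\to\F_2$ by $\theta(xt)=0$ for $x\in L$ and $\theta(xt)=1$ for $x\in K\setminus L$, where $t$ runs through the transversal. As $K/L$ is central in $G/L$,
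$$\theta(xg)=\theta(gx)=\theta(x)+\theta(g)\qquad(x\in K,\ g\in G).$$
Hence $\alpha(g,g')=\theta(gg')+\theta(g)+\theta(g')$ depends only on $Kg$ and $Kg'$, and it vanishes if $g$ or $g'$ belongs to $K$.

Let $D$ be the linear operator on $kG$ given by $D(g)=\theta(g)g$ for $g\in G$. Then $D^2=D$. Moreover $D$ is left $kL$-linear, so it preserves each $\m^s$. We have
\begin{equation}\label{Leibniz}
D(uv)=D(u)v+uD(v)+\alpha(g,g')uv\qquad(u\in kKg,\ v\in kKg').
\end{equation}
A $K$-homogeneous eigenvector of $D$, in $kG$ or in $\ol{kG}$, is $L$-homogeneous. The linear form $\eta=\eps D$ satisfies
\begin{equation}\label{Eta}
\eta(kN)=0,\qquad \eta\big(I(N)kG\big)=0,\qquad \eta([u,a])=0\quad(u\in kK,\ a\in kG).
\end{equation}
In particular $\eta(\m)=0$. Let $D'$ be the linear operator on $kG$ given by
$$D'(h)=\eta(h)h\qquad(h\in H).$$
Then $\eps D'=\eta$. We are going to show that, modulo $\m^2$, the operators $D$ and $D'$ are conjugate by an inner automorphism. This is done in five claims.

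\medskip
\noindent{\it Claim 1.} There are $b\in kG$ and a derivation $\delta:kG\to\ol{kG}$ such that
\begin{equation}\label{Difference}
D'\equiv D+\ad b+\delta \pmod{\m^2},
\end{equation}
and $\delta(g)=c(g)g$ with $c(g)\in\ol{I(N)}$ for every $g\in G$.

\smallskip
For $h\in H$, let $\deg h\in G/K$ be the degree of $\ol h$, and let $h^\flat$ be the homogeneous component of $h$ of that degree. Then $\deg$ is a homomorphism, and $h-h^\flat$ is an element of $\m^2$ with no component of degree $\deg h$. Taking components in $hh'$ we get
$$(hh')^\flat\equiv h^\flat h'^\flat\pmod{\m^4}.$$
So $h\mapsto h^\flat$ extends to an algebra homomorphism $\varphi:kG\to kG/\m^4$.

The difference $\xi$ between $\varphi$ and the natural projection takes values in the square-zero ideal $\m^2/\m^4$, and is therefore a derivation. It follows that $\xi(\m^2)\subseteq \m^3/\m^4$ and $\xi(\m^3)=0$. Thus $\xi$ induces a nilpotent operator on $kG/\m^4$, and $\varphi$ induces an automorphism $\Phi=1+\xi$ of $kG/\m^4$ which is the identity modulo $\m^2$.

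Define a linear map $\partial:kG\to kG/\m^4$ by $\partial(h)=D(h^\flat)+\eta(h)h^\flat$ for $h\in H$. Note that $\eps(h^\flat)=1$ and $\eta(h^\flat)=\eta(h)$. Applying $\eps$ to (\ref{Leibniz}), with $u=h^\flat$ and $v=h'^\flat$, we obtain
$$\eta(hh')=\eta(h)+\eta(h')+\alpha(\deg h,\deg h').$$
Together with (\ref{Leibniz}) this gives $\partial(hh')=\partial(h)\varphi(h')+\varphi(h)\partial(h')$, because the two terms involving $\alpha$ cancel. Hence $\Phi\inv\partial:kG\to kG/\m^4$ is a derivation. Its reduction modulo $\m^2$ is that of $D+D'$. Proposition~\ref{Derivations} now yields (\ref{Difference}) with $c(g)\in\ol{kN}$. Finally $\eps D=\eps D'$, so $\eps\delta=0$ and $c(g)\in\ol{I(N)}$.

\medskip
\noindent{\it Claim 2.} $D'^2=D'$.

\smallskip
Let $\Delta=\ad b+\delta:kG\to\ol{kG}$. By (\ref{Difference}), $\Delta(h)$ is $K$-homogeneous of degree $\deg h$ for every $h\in H$. Since $\ol H$ spans $\ol{kG}$, each $g\in G$ is congruent modulo $\m^2$ to a linear combination of elements of $H$ of degree $Kg$. As $\Delta$ is a derivation, $\Delta(\m^2)\subseteq\ol\m$. Therefore $\Delta(g)$ is $K$-homogeneous of degree $Kg$ modulo $\m$. If $b_0$ is the $kK$-component of $b$, it follows that
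$$\Delta(g)\equiv[b_0,g]+c(g)g\pmod\m.$$
By (\ref{Eta}), $\eta\Delta=0$. Hence $\eta D'=\eta D=\eta$. Evaluating at $h\in H$ we get $\eta(h)^2=\eta(h)$, which proves the claim.

\medskip
Let $V=I(N)/I(N)^2$. As $\m^2\cap kN\subseteq I(N)^2$, the derivation $\delta$ induces a linear operator $\lambda$ on $V$, and $c$ induces a $1$-cocycle $c_V:G\to V$. For $x\in N$ we have $\lambda(x-1)=c_V(x)$. Since $N$ acts trivially on $V$, the cocycle identity gives $c_V(gxg\inv)=g\cdot c_V(x)$ for $g\in G$ and $x\in N$. So $\lambda$ commutes with the action of $G$.

\medskip
\noindent{\it Claim 3.} $\lambda$ is nilpotent.

\smallskip
Let $V=V_0\oplus V_1$ be the Fitting decomposition, with $\lambda$ nilpotent on $V_0$ and invertible on $V_1$. Both summands are $G$-submodules. Suppose that $V_1\neq 0$. As $G$ is a $2$-group, there is a $G$-invariant linear form $\mu$ on $V$ which is non-zero on $V_1$ and vanishes on $V_0$. Then $\mu c_V$ is a homomorphism from $G$ to the additive group of $k$. Its linear extension $\ell:kG\to k$ satisfies
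$$\ell(uv)=\ell(u)\eps(v)+\eps(u)\ell(v).$$
So $\ell$ vanishes on $\m^2$ and on all $[u,v]$. Its restriction to $I(N)$ induces the form $\mu\lambda$ on $V$.

The restriction of $\ell$ to $H$ is a homomorphism. Hence $D''(h)=\ell(h)h$, for $h\in H$, defines a derivation $D''$ of $kG$. It commutes with $D'$, and $\eps D''=\ell$. Therefore
$$\ell D'=\eps D''D'=\eps D'D''=\eta D''.$$
We evaluate both ends at $x\in N$. As $D(x)=0$, (\ref{Difference}) gives $\ell D'(x)=\mu\lambda^2(x-1)$. On the other hand, Proposition~\ref{Derivations} applied to $D''$ shows that $D''(x)\in[b',x]+kN+\m^2$ for some $b'\in kG$. So $\eta D''(x)=0$ by (\ref{Eta}). Thus $\mu\lambda^2=0$, which is impossible because $\lambda$ is invertible on $V_1$.

\medskip
\noindent{\it Claim 4.} $\delta(kN)\subseteq\ol\m$.

\smallskip
Let $u\in I(N)$ and choose $v\in I(N)$ with $\ol v=\delta(u)$. Then $D'(u)\equiv v+[b,u]\bmod \m^2$. By (\ref{Difference}), $D'(\m^2)\subseteq\m$. Hence, modulo $\m$,
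$$D'^2(u)\equiv\delta(v)+[b,v]+D([b,u])+[b^2,u]+\delta([b,u]).$$
As $kN$ is commutative, the $kN$-component of $[a,y]$ is zero for all $a\in kG$ and $y\in kN$. Moreover $D$ and $\delta$ preserve the grading by $G/N$. So, comparing $kN$-components in the equality $D'^2(u)=D'(u)$, we obtain
\begin{equation}\label{Idempotent}
\delta(v)\equiv\delta(u)\pmod\m.
\end{equation}

Let $R=kN/I(E)kN$, let $J$ be its maximal ideal and let $\mathfrak a$ be the ideal of $R$ generated by the image of $\delta(kN)$. By the Leibniz rule, $\delta$ induces a surjective linear map $\sigma:V\to\mathfrak a/J\mathfrak a$. Congruence (\ref{Idempotent}) says that $\sigma\lambda=\sigma$. Then $\sigma=0$ by Claim 3, and $\mathfrak a=0$ by Nakayama's Lemma. This proves the claim.

\medskip
By Claim 4, $\delta(\m)\subseteq\ol\m$ and hence $\delta(\m^2)=0$. So $\delta$, $D$ and $D'$ all induce operators on $\ol{kG}$. For the rest of the proof we work in $\ol{kG}$. By (\ref{Leibniz}), $D$ satisfies the Leibniz rule whenever one of the two factors belongs to $\ol{kK}$. In particular $[D,\ad a]=\ad D(a)$ for $a\in\ol{kK}$.

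\medskip
\noindent{\it Claim 5.} $D'=D+\ad a$ for some $a\in\ol{kK}$ with $a^2+a+D(a)=0$.

\smallskip
The operators $D$, $D'$ and $\delta$ preserve the grading of $\ol{kG}$ by $G/K$. Hence so does $\ad b$, and we may replace $b$ by its $kK$-component. The operators $D$ and $\delta$ commute, as both composites send $g\in G$ to $\theta(g)c(g)g$. Squaring $D'=D+\ad b+\delta$ and using Claim 2, we get
$$\delta^2+\delta=\ad\beta,\qquad\mbox{where }\beta=b^2+b+D(b)+\delta(b)\in\ol{kK}.$$
Let $\mathfrak j$ be the radical of $\ol{kG}$. Then $\delta(\ol{kG})\subseteq\mathfrak j$, and $\delta$ maps $\mathfrak j/\mathfrak j^2$ into the image of $V$, on which its action is induced by $\lambda$. So $\delta$ is nilpotent on $\mathfrak j/\mathfrak j^2$. Being a derivation, it is then nilpotent on each $\mathfrak j^i/\mathfrak j^{i+1}$, and hence on $\ol{kG}$. For large $n$ we thus have
$$\delta=\sum_{i=0}^{n}(\delta+\delta^2)^{2^i}=\ad\Big(\sum_{i=0}^n\beta^{2^i}\Big).$$
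Consequently $D'=D+\ad a$ for some $a\in\ol{kK}$.

Put $\gamma=a^2+a+D(a)$. Squaring once more shows that $\ad\gamma=0$, so $\gamma$ is central in $\ol{kG}$. Furthermore $D(\gamma)=D(a^2)=[a,D(a)]=[a,\gamma]=0$. The algebra $k[\gamma]$ is local and finite dimensional, and $k$ is algebraically closed. By Hensel's Lemma there is $\zeta\in k[\gamma]$ with $\zeta^2+\zeta=\gamma$. This element is central, belongs to $\ol{kK}$ and satisfies $D(\zeta)=0$. Replacing $a$ by $a+\zeta$ proves the claim.

\medskip
We now look for a unit $w\in\ol{kK}$ with $D(w)=wa$. By Claim 5, $D(1+a)=(1+a)a$. So if $1+a$ is a unit, we take $w=1+a$. Otherwise $a$ is a unit, and we take $w=xa$ with $x\in K\setminus L$; indeed $D(xa)=xa+x(a^2+a)=(xa)a$. In both cases $D(w\inv)=aw\inv$. For $h\in H$ we obtain
$$D(w\ol hw\inv)=w\big(a\ol h+D(\ol h)+\ol ha\big)w\inv=wD'(\ol h)w\inv=\eta(h)\,w\ol hw\inv.$$
Thus $w\ol hw\inv$ is a $K$-homogeneous eigenvector of $D$, and so it is $L$-homogeneous. Any preimage of $w$ in $kK$ is a unit with the required property.
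\end{proof}

We can now prove that (A) implies (B). Assume that $FG\cong FH$. The matrix of an isomorphism, together with its inverse, is a solution in $F$ of a finite system of polynomial equations with coefficients in $\F_2$. By the Nullstellensatz this system has a solution in $k$ (see also \cite{GR}). So we may regard $H$ as a group basis of $kG$. Choose a series $G=K_0>K_1>\dots>K_l=N$ of normal subgroups of $G$ with factors of order $2$. Every element of $kG$ is $K_0$-homogeneous, and $l$ applications of Proposition~\ref{Step} produce a conjugate of $H$ as in (B).

\section{A logarithmic derivative}

In this section $X$ is a non-trivial finite abelian $2$-group of exponent $q$. Let $\m_X$ be the ideal of $kX$ generated by the elements $e-1$ with $e\in X$ and $e^2=1$, and let $U(X)$ be the group of elements of augmentation $1$ in $kX/\m_X^2$.

Let $W$ be the ring of Witt vectors of $k$. It is a complete discrete valuation ring containing the ring $\Z_2$ of $2$-adic integers, and $W/2W=k$. Tensor products are taken over $\Z$, and $W\otimes X$ is written additively. As $W$ is flat over $\Z$, we may regard $k\otimes Y=W\otimes Y$ as a subgroup of $W\otimes X$ for every elementary abelian subgroup $Y$ of $X$.

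\begin{lemma}\label{Log}
There is a homomorphism $\rho:U(X)\to W\otimes X$ with the following properties.
\begin{enumerate}
\item $\rho$ commutes with the action of $\Aut(X)$.
\item $\rho(x)=1\otimes x$ for every $x\in X$.
\item If $u\in U(X)$ is represented by $\sum_{x\in X}u_xx$, then
$\dfrac q2\,\rho(u)=\sum_{x\in X}u_x^{\,q}\otimes x^{q/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d:W[X]\to W[X]\otimes X$ be the $W$-linear derivation given by $dx=x\otimes x$ for $x\in X$. Let $\tau:W[X]\otimes X\to W\otimes X$ be the map which takes the coefficient of the identity in the first factor. Then $\tau d=0$. The formula
$$\rho(u)=\tau(u\inv du)$$
defines a homomorphism on the unit group of the local ring $W[X]$. It commutes with $\Aut(X)$ and sends $x\in X$ to $1\otimes x$.

We have to show that $\rho$ factors through the unit group of $kX/\m_X^2$. The kernel of $W[X]\to kX/\m_X^2$ is generated by $2$ and by the elements $s=(e-1)(e'-1)$ with $e,e'\in X$ and $e^2=e'^2=1$. In a commutative local ring $1+\mathfrak a+\mathfrak b=(1+\mathfrak a)(1+\mathfrak b)$ for any proper ideals $\mathfrak a$ and $\mathfrak b$. So it suffices to prove that $\rho(1+y)=0$ for $y=2a$ and for $y=sa$, where $a\in W[X]$.

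As $s^2=4s$, in both cases the powers of $y$ tend to zero $2$-adically. Since $q$ annihilates $W[X]\otimes X$, we have a finite sum
$$(1+y)\inv dy=\sum_{l\ge1}(-1)^{l-1}y^{l-1}dy.$$
We show that each term lies in the image of $d$. This is clear for $l=1$. If $y=2a$, then $y^{l-1}dy=(2^l/l)\,d(a^l)$ and $2^l/l\in\Z_2$. Let now $y=sa$ and $l\ge2$. From $2\,de=2\,de'=0$, $(e-1)^2=-2(e-1)$ and $(e'-1)^2=-2(e'-1)$ we get $2\,ds=0$ and $s\,ds=0$. Since $4^{l-1}/l\in2\Z_2$, it follows that
$$y^{l-1}dy=4^{l-1}sa^{l-1}da=\frac{4^{l-1}}{l}\,d(sa^l).$$
Thus $\rho$ induces a homomorphism on $U(X)$ satisfying 1 and 2.

To prove 3, let $e\in X$ have order $2$ and let $t\in k$. As $2\,de=0$, the value of $\rho$ at $1+t(e-1)$ can be computed modulo $2$, where this element is its own inverse. The coefficient of the identity in $(1+t(e-1))\,te$ is $t^2$. Hence
$$\rho(1+t(e-1))=t^2\otimes e,$$
and this also holds for $e=1$. For $u$ as in 3, every $x^{q/2}$ has order at most $2$, and so
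$$u^{q/2}=1+\sum_xu_x^{q/2}(x^{q/2}-1)\equiv\prod_x\Big(1+u_x^{q/2}(x^{q/2}-1)\Big)\pmod{\m_X^2}.$$
Applying $\rho$ gives 3.
\end{proof}

\section{(B) implies (C)}

Let $Q$ be a finite $2$-group. By a \emph{group over $Q$} we mean a finite $2$-group $Y$ together with an epimorphism $Y\to Q$, whose kernel is called the \emph{kernel of $Y$}. For groups $Y_1$ and $Y_2$ over $Q$, we denote by $\Hom_Q(Y_1,Y_2)$ the set of homomorphisms $Y_1\to Y_2$ compatible with the epimorphisms onto $Q$.

In the next three lemmas $Q=G/N$, $\pi:G\to Q$ is the natural map and $H$ is a group basis of $kG$ as in (B). The degree of $\ol h$ defines a homomorphism $\pi':H\to Q$. As $\ol H$ spans $\ol{kG}$, the map $\pi'$ is surjective and the image of its kernel $M$ spans $\ol{kN}$. In particular $|M|=|N|$. We regard $G$ and $H$ as groups over $Q$, and we let them act on $Q$-modules through $\pi$ and $\pi'$. As usual, $Z^1$ denotes the group of $1$-cocycles.

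The following construction is used twice. Let $Y$ be a group over $Q$ with non-trivial abelian kernel $X$, and let $f\in\Hom_Q(G,Y)$. Then $f(E)$ is a subgroup of $X$ of exponent at most $2$. So $f$ induces a homomorphism of $Q$-graded algebras $\ol{kG}\to kY/\m_X^2kY$ which preserves the augmentation. Restricting it to $H$, we obtain a group homomorphism
\begin{equation}\label{Transport}
f_H:H\longrightarrow U(X)Y
\end{equation}
such that $f_H(h)$ has degree $\pi'(h)$. Here $U(X)Y$ is the group of homogeneous elements of augmentation $1$ in $kY/\m_X^2kY$. It contains $Y$ as a subgroup, by statement 2 of Lemma~\ref{Log}, and $U(X)\cap Y=X$.

\begin{lemma}\label{Cocycles}
If $X$ is a finite $Q$-module of $2$-power order, then $|Z^1(G,X)|\le|Z^1(H,X)|$.
\end{lemma}

\begin{proof}
We argue by induction on the exponent $q$ of $X$, the case $q=1$ being trivial. Let $q>1$ and $X_0=\{x\in X\mid x^{q/2}=1\}$. The endomorphism $c\mapsto c^{q/2}$ of $Z^1(G,X)$ has kernel $Z^1(G,X_0)$, and its image $T_G$ is a vector space over $\F_2$. Define $T_H$ in the same way. By the induction hypothesis applied to $X_0$, it is enough to prove that $\dim T_G\le\dim T_H$.

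Let $c\in Z^1(G,X)$, and apply (\ref{Transport}) to the homomorphism $f:G\to X\rtimes Q$ given by $f(g)=c(g)\pi(g)$. Write $f_H(h)=u(h)\pi'(h)$ with $u(h)\in U(X)$. Then $u$ is a $1$-cocycle of $H$. By statement 1 of Lemma~\ref{Log},
$$c^\sharp=\rho\circ u\in Z^1(H,W\otimes X)=W\otimes Z^1(H,X),$$
where the equality holds because $W$ is flat. Hence $\frac q2c^\sharp\in W\otimes T_H=k\otimes T_H$. If $h\equiv\sum_gh_gg\bmod\m^2$, with $g$ running through the coset $\pi'(h)$, then $u(h)$ is represented by $\sum_g h_gc(g)$. So statement 3 of Lemma~\ref{Log} gives
\begin{equation}\label{Top}
\frac q2\,c^\sharp(h)=\sum_gh_g^{\,q}\otimes c(g)^{q/2}.
\end{equation}

Choose $c_1,\dots,c_n\in Z^1(G,X)$ such that $c_1^{q/2},\dots,c_n^{q/2}$ is a basis of $T_G$. We claim that the elements $\frac q2c_i^\sharp$ are linearly independent over $k$. Suppose that $\sum_it_i\cdot\frac q2c_i^\sharp=0$ with $t_i\in k$. Consider the cocycle $\psi:G\to k\otimes X^{q/2}$ and the semilinear map $\Psi:kG\to k\otimes X^{q/2}$ given by
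$$\psi(g)=\sum_it_i\otimes c_i(g)^{q/2},\qquad \Psi\Big(\sum_ga_gg\Big)=\sum_ga_g^{\,q}\psi(g).$$
As $N$ acts trivially on $X$, we have $\psi(xg)=\psi(x)+\psi(g)$ for $x\in N$ and $g\in G$. Therefore $\Psi$ vanishes on the elements $(e-1)(e'-1)g$ with $e,e'\in E$ and $g\in G$, which span $\m^2$. By (\ref{Top}) it then vanishes on $H$, and hence on $kG$. So $\psi=0$. Since functions which are linearly independent over $\F_2$ remain so over $k$, every $t_i$ is zero. This proves the claim, and thus $n\le\dim T_H$.
\end{proof}

\begin{lemma}\label{Count}
If $Y$ is a group over $Q$ with abelian kernel, then $|\Hom_Q(G,Y)|\le|\Hom_Q(H,Y)|$.
\end{lemma}

\begin{proof}
Let $X$ be the kernel of $Y$. We may assume that $X\ne 1$. If $\Hom_Q(G,Y)$ is not empty, then it has $|Z^1(G,X)|$ elements, and similarly for $H$. By Lemma~\ref{Cocycles}, it suffices to show that the existence of some $f\in\Hom_Q(G,Y)$ implies $\Hom_Q(H,Y)\ne\emptyset$.

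The ring $\Z/q\Z$ is self-injective, so it is a direct summand of the $\Z/q\Z$-module $W/qW$. Composing $\rho$ with the resulting projection $W\otimes X\to X$, we obtain a homomorphism $\rho_0:U(X)\to X$ which commutes with $\Aut(X)$ and is the identity on $X$. Hence $uy\mapsto\rho_0(u)y$, for $u\in U(X)$ and $y\in Y$, is a well defined homomorphism $U(X)Y\to Y$. Its composite with $f_H$ belongs to $\Hom_Q(H,Y)$.
\end{proof}

\begin{lemma}\label{Wide}
$M$ is a wide subgroup of $H$.
\end{lemma}

\begin{proof}
Let $q=|N|$ and let $X$ be the regular module $(\Z/q\Z)Q$. Since $H^2(Q,X)=0$, the inflation-restriction sequence shows that the restriction from $Z^1(H,X)$ to the group of $Q$-module homomorphisms $M/M'\to X$ is surjective, with kernel $Z^1(Q,X)$. By Frobenius reciprocity there are $|M/M'|$ such homomorphisms. Thus
$$|Z^1(H,X)|=|Z^1(Q,X)|\,|M/M'|,$$
and in the same way $|Z^1(G,X)|=|Z^1(Q,X)|\,|N|$. Lemma~\ref{Cocycles} gives $|M/M'|\ge|N|=|M|$. So $M$ is abelian.

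Let $h\in H\setminus M$ and choose $g\in G$ with $\pi(g)=\pi'(h)$. Then $g\notin N$. As $\ol{kN}$ is commutative, conjugation by $\ol h$ and conjugation by $\ol g$ induce the same automorphism $\sigma$ of $\ol{kN}$. Let $\mathfrak b$ be the ideal of $\ol{kN}$ generated by all the elements $\sigma(a)-a$. Since $\ol M$ spans $\ol{kN}$, this ideal is generated by the elements $\ol y-1$, where $y$ runs through any generating set of $(M,h)$. Writing $J=\ol{I(N)}$, we deduce that the rank of $(M,h)$ is at least $\dim_k\mathfrak b/J\mathfrak b$.

In the same way, $\mathfrak b$ is generated by the elements $\ol z-1$ with $z\in Z=(N,g)$. Let $\langle v\rangle$ be a cyclic group whose order $2m$ is the exponent of $N$, and put $t=v-1$, so that $k\langle v\rangle=k[t]/(t^{2m})$. Given a homomorphism $\chi:Z\to\F_2$, the map $z\mapsto v^{m\chi(z)}$ extends to a homomorphism $N\to\langle v\rangle$. The induced map $kN\to k\langle v\rangle$ sends $I(E)$ into $(t^m)$, and so it factors through $\ol{kN}$. It sends $\ol z-1$ to $\chi(z)t^m$ and $J\mathfrak b$ into $(t^{m+1})$. Hence there is a linear form on $\mathfrak b/J\mathfrak b$ which takes the value $\chi(z)$ at $\ol z-1$ for every $z\in Z$.

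As $\chi$ is arbitrary, $\dim_k\mathfrak b/J\mathfrak b$ is at least the rank of $Z$, which is at least $4$. So $(M,h)$ has rank at least $4$.
\end{proof}

We can now finish the proof of Theorem~\ref{Main}. Assume (B), and put $\pi_0=\pi$ and $\pi_1=\pi'$. By Lemma~\ref{Wide}, the kernel of $\pi_1$ is wide in $H$. Since $kH\cong kG$, we may apply Section~3 and the above lemmas with the roles of $G$ and $H$ interchanged, identifying $H/M$ with $Q$ through $\pi_1$. Repeating this, we obtain epimorphisms
$$\pi_0:G\to Q,\qquad\pi_1:H\to Q,\qquad\pi_2:G\to Q,\qquad\pi_3:H\to Q,\qquad\dots$$
with wide kernels. Let $G_i$ be the group over $Q$ defined by $\pi_i$. By Lemma~\ref{Count},
$$|\Hom_Q(G_i,Y)|\le|\Hom_Q(G_{i+1},Y)|$$
for every $i$ and every group $Y$ over $Q$ with abelian kernel. There are only finitely many maps from $G$ to $Q$, so $\pi_i=\pi_j$ for some even indices $i<j$. For this $i$ the above inequality is an equality for every such $Y$.

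The image of an element of $\Hom_Q(G_i,Y)$ or of $\Hom_Q(G_{i+1},Y)$ is a subgroup of $Y$ which maps onto $Q$. It is therefore again a group over $Q$ with abelian kernel. Sorting the homomorphisms by their images and using induction on $|Y|$, we deduce that the two sets contain the same number of epimorphisms. Taking $Y=G_i$, we find an epimorphism from $H$ onto $G$. As $|H|=|G|$, it is an isomorphism. This proves that (B) implies (C). \qed

\section{Proof of Corollary~\ref{Examples}}

In each case we exhibit a wide subgroup $N$ of the given group $G$. We use two remarks. First, the rank of a subgroup of a finite abelian group does not exceed the rank of the group. As $(N,g^j)\le(N,g)$ for every $j\geq 1$, it is enough to check the rank condition when $gN$ has order $2$. Second, let $S$ be an endomorphism of a free $\Z/2^n\Z$-module $P$ of finite rank, and let $0\le a<n$. Then $2^aS(P)$ contains $2^{n-1}S(P)$, so its rank is at least the rank of the reduction of $S$ modulo $2$.

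\smallskip
1. Let $N$ consist of the elements of $G$ which are scalar modulo $2^n$. It is an abelian normal subgroup. If $g\notin N$, we can write $g=t+2^aB$, where $t$ is a scalar, $0\le a<n$ and $B$ is not scalar modulo $2$. The commutators of $g$ with the matrices $1+2^nC$ form a subgroup of $(N,g)$ isomorphic to the image of the map $C\mapsto 2^a[C,B]$ on $M_d(\Z/2^n\Z)$. The centralizer of a non-scalar matrix in $M_d(\F_2)$ has dimension at most $(d-1)^2+1$. Hence $(N,g)$ has rank at least $2d-2\ge4$.

\smallskip
2. Let $N$ consist of the block matrices $\left(\begin{smallmatrix}1&C\\0&1\end{smallmatrix}\right)$ with $C$ of size $4\times(d-4)$. Let $g\notin N$. Its diagonal blocks can be written as $1+2^aB_1$ and $1+2^aB_2$, where $0\le a<n$ and $B_1$ and $B_2$ are strictly upper triangular and not both zero modulo $2$. The group $(N,g)$ is isomorphic to the image of $C\mapsto2^a(B_1C-CB_2)$.

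If we decompose $C$ into columns, the map $C\mapsto B_1C-CB_2$ is block triangular with $d-4$ diagonal blocks equal to $B_1$. If we decompose $C$ into rows, it is block triangular with $4$ diagonal blocks given by $-B_2$. So its rank modulo $2$ is at least $\min(4,d-4)=4$.

\smallskip
3. Let $N$ be the base group. An involution of $P$ interchanges the $|P|$ factors of $N$ in pairs. So if $gN$ has order $2$, then $(N,g)\cong B^{|P|/2}$, which has rank at least $4$.

\smallskip
4. Let $N=L/2^nL$. Suppose that $gN$ is an involution $s$ of the point group, and let $L^-=\{x\in L\mid sx=-x\}$. This is a direct summand of the abelian group $L$, its rank is at least $4$, and $2L^-\subseteq(1-s)L$. Hence $(N,g)$ contains a copy of $2L^-/2^nL^-$, which has rank at least $4$ because $n\ge2$. \qed

\begin{thebibliography}{99}

\bibitem{Bag92} C. Bagi\'nski, Modular group algebras of $2$-groups of maximal class, Comm. Algebra 20 (1992), 1229--1241.

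\bibitem{Bag99} C. Bagi\'nski, On the isomorphism problem for modular group algebras of elementary abelian-by-cyclic $p$-groups, Colloq. Math. 82 (1999), 125--136.

\bibitem{Brauer} R. Brauer, Representations of finite groups, in: Lectures on Modern Mathematics, Vol.~I, Wiley, New York, 1963, 133--175.

\bibitem{BdR} O. Broche and \'A. del R\'{\i}o, The Modular Isomorphism Problem for two generated groups of class two, Indian J. Pure Appl. Math. 52 (2021), 721--728.

\bibitem{Brown} K. S. Brown, Cohomology of Groups, Springer, New York, 1982.

\bibitem{Carlson} J. F. Carlson, Periodic modules over modular group algebras, J. London Math. Soc. (2) 15 (1977), 431--436.

\bibitem{CW} J. Coates and A. Wiles, On $p$-adic $L$-functions and elliptic units, J. Austral. Math. Soc. Ser. A 26 (1978), 1--25.

\bibitem{Deskins} W. E. Deskins, Finite Abelian groups with isomorphic group algebras, Duke Math. J. 23 (1956), 35--40.

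\bibitem{GMR} D. Garc\'{\i}a-Lucas, L. Margolis and \'A. del R\'{\i}o, Non-isomorphic $2$-groups with isomorphic modular group algebras, J. Reine Angew. Math. 783 (2022), 269--274.

\bibitem{GR} D. Garc\'{\i}a-Lucas and \'A. del R\'{\i}o, A reduction theorem for the Isomorphism Problem of group algebras over fields, J. Pure Appl. Algebra 228 (2024).

\bibitem{Jacobson} N. Jacobson, Abstract derivation and Lie algebras, Trans. Amer. Math. Soc. 42 (1937), 206--224.

\bibitem{KS} C.-C. Kao and W.-L. Sun, Rational point counts arising in the modular isomorphism problem, arXiv:2611.38589.

\bibitem{Lovasz} L. Lov\'asz, Operations with structures, Acta Math. Acad. Sci. Hungar. 18 (1967), 321--328.

\bibitem{Margolis} L. Margolis, The Modular Isomorphism Problem: a survey, Jahresber. Dtsch. Math.-Ver. 124 (2022), 157--196.

\bibitem{MS} L. Margolis and T. Sakurai, The Modular Isomorphism Problem over all fields, arXiv:2505.05902.

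\bibitem{PS} I. B. S. Passi and S. K. Sehgal, Isomorphism of modular group algebras, Math. Z. 129 (1972), 65--73.

\bibitem{RS} K. W. Roggenkamp and L. Scott, Isomorphisms of $p$-adic group rings, Ann. of Math. (2) 126 (1987), 593--647.

\bibitem{San89} R. Sandling, The modular group algebra of a central-elementary-by-abelian $p$-group, Arch. Math. 52 (1989), 22--27.

\bibitem{San96} R. Sandling, The modular group algebra problem for metacyclic $p$-groups, Proc. Amer. Math. Soc. 124 (1996), 1347--1350.

\bibitem{Tuzzolo} D. Tuzzolo, Short Jennings series and the modular isomorphism problem, arXiv:2610.40868.

\end{thebibliography}

\end{document}
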